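\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Roman{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\crn}{\operatorname{cor}}
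\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Grow}{\Gamma_{\mathrm{row}}}
\newcommand{\Gcol}{\Gamma_{\mathrm{col}}}
\newcommand{\Gop}{\Gamma_{\mathrm{op}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}

\begin{document}

\title{Bernstein and Rosenthal Inequalities for Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper extends the matrix Bernstein and Rosenthal inequalities from sums to products of independent random matrices. The variance parameter is the norm of a sum of second moments, where the bounds of Huang, Niles-Weed, Tropp, and Ward involve a sum of norms. The new moment inequality implies their concentration theorem up to an absolute constant. It requires the variance to lie below a threshold, and an example shows that the threshold has the correct order. The proof combines a cumulant expansion with complex interpolation of triangular matrices.
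\end{abstract}
\maketitle

\section{Motivation}

The theory of sums of independent random matrices developed in two stages. The bounds of Ahlswede and Winter~\cite{AW} measure each summand separately and add the results. The later bounds of Oliveira~\cite{Oli} and Tropp~\cite{Tro12} add the second moments as matrices, and they take a norm only at the end. The second variance parameter can be smaller than the first by a factor of the dimension, and many applications depend on the difference.

Products of independent random matrices govern stochastic gradient methods, streaming eigenvector computations, and other random linear recursions. The standard concentration theorem for these products is due to Huang, Niles-Weed, Tropp, and Ward~\cite{HNTW}. It belongs to the first stage, since each factor enters only through the norm of its mean and the norm of its fluctuation. Those authors close by asking for bounds that register interactions among the factors, in the way that~\cite{Tro12} improves on~\cite{AW}. We prove such bounds here.

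\section{Contributions}

We first describe the simplest case. Throughout, $C$ and $c$ denote positive absolute constants whose values may change from line to line.

\subsection{Context: A Sum of Random Matrices}

Let $X_1,\dots,X_n$ be independent $d\times d$ random matrices with
\begin{equation}\label{eq:intro-hyp}
\E X_i=0,\qquad \norm{X_i}\le L\ \text{ almost surely},\qquad
v:=\Big\|\sum_i \E X_iX_i^*\Big\|\vee\Big\|\sum_i \E X_i^*X_i\Big\|.
\end{equation}
Here $\norm{\cdot}$ is the spectral norm. The matrix Bernstein inequality~\cite{Oli,Tro12} reads
\[
\Prob{\norm{X_1+\dots+X_n}\ge t}\le 2d\cdot\exp\Big(\frac{-t^2/2}{v+Lt/3}\Big).
\]

\subsection{A Product of Centered Perturbations of the Identity}

To first order, the product $Z_n=(I+X_n)\cdots(I+X_1)$ equals $I+\sum_iX_i$. It turns out to obey the same inequality as the sum until the deviation reaches the size of the mean.

\begin{bigthm}[Matrix Bernstein for Products: Special Case]\label{thm:intro}
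Under the hypotheses~\eqref{eq:intro-hyp},
\begin{align*}
\Prob{\norm{Z_n-I}\ge t}&\le \e^2d\cdot\exp\Big(\frac{-ct^2}{v+Lt}\Big)&&\text{when $0<t\le1$;}\\
\Prob{\norm{Z_n-I}\ge t}&\le d\cdot(\e t)^{-c/(v+L)}&&\text{when $t\ge1$ and $v+L\le c/2$.}
\end{align*}
\end{bigthm}

\noindent This statement is contained in Corollary~\ref{cor:tail}.

The corresponding tail bounds in~\cite{HNTW} have the parameter $\sum_i\operatorname{ess\,sup}\norm{X_i}^2$ in place of $v+Lt$. That parameter can equal $dv$ when the norms $\norm{X_i}$ are deterministic, and it can be larger still when they are not. The power law in the second bound cannot be improved in terms of $v$ and $L$; see Section~\ref{sec:sharp}.

\subsection{Proof Strategy}

The obstacle is visible in the quadratic term of the product. Suppose that $X_i=g_iB_i$ with $g_i$ standard normal. The usual bounds for the chaos $\sum_{i>j}g_ig_jB_iB_j$ involve the norm of the block matrix
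\[
\big(\mathbf{1}_{i>j}\,B_iB_j\big)_{i,j}.
\]
Without the indicator, this matrix is a column times a row, and its norm is at most $v$. But triangular truncation is unbounded in the spectral norm, and it costs a factor of order $p$ in the Schatten $p$-norm. We need to avoid this loss in every order of the expansion.

We write the $p$th trace moment as a sum over partitions of letters placed on a circle. Cutting the circle turns each term into a product of block matrices. A given pair of adjacent letters produces the troublesome matrix for some cuts, while for a fraction $\theta$ of the cuts it produces only a row or a column. Interpolation among all the cuts lowers the cost of the truncation to $C/\theta$. The fraction $\theta$ is comparable to $(\ell+\ell')/p$, where $\ell$ and $\ell'$ are the spans of the classes that contain the two letters. The costs are therefore entries of the Hilbert matrix, and Hilbert's inequality sums them with no logarithmic loss.

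\subsection{Additional Results}

The main result, Theorem~\ref{thm:main}, allows arbitrary means and unbounded factors. In that setting, the second moments are transported by products of the means before they are added. The theorem bounds each homogeneous part of the product separately. It follows that the product agrees with its linearization up to a quadratic error, so results for sums carry over with their leading constants.

As an application, let $H_i$ be independent with $0\preccurlyeq H_i\preccurlyeq\gamma I$ and $\gamma\le1$. Corollary~\ref{cor:contract} shows that $Z_n=(I-H_n)\cdots(I-H_1)$ satisfies
\[
\E\norm{Z_n-\E Z_n}\le C\sqrt{\gamma\log(\e d)}.
\]
This bound depends neither on the number of factors nor on the means $\E H_i$.

\subsection{Roadmap}

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:tools} develops the interpolation tools. The main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:appl} gives applications, and Section~\ref{sec:sharp} discusses optimality. Two supporting proofs appear in the appendix.

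\section{Related Work}\label{sec:related}

\subsection{Direct Connections}

Henriksen and Ward~\cite{HW} obtained nonasymptotic bounds for products of perturbations of the identity. Kathuria, Mukherjee, and Srivastava~\cite{KMS} removed logarithmic factors from those bounds by means of the matrix Freedman inequality. The closest precedent for our work is~\cite[Thm.~5.1]{HNTW}. It concerns a product $Z_n=Y_n\cdots Y_1Z_0$ of independent factors with
\begin{equation}\label{eq:HNTW-hyp}
\norm{\E Y_i}\le m_i\quad\text{and}\quad(\E\norm{Y_i-\E Y_i}^q)^{1/q}\le\sigma_im_i,\qquad 2\le q\le p.
\end{equation}
With $\sigma^2=\sum_i\sigma_i^2$ and with $\norm{\cdot}_p$ the Schatten norm, it states that
\begin{equation}\label{eq:HNTW}
(\E\norm{Z_n-\E Z_n}_p^q)^{1/q}\le\big(\e^{(p-1)\sigma^2}-1\big)^{1/2}\norm{Z_0}_p\prod_im_i.
\end{equation}
The uniform smoothness argument behind~\eqref{eq:HNTW} has since been adapted to streaming PCA~\cite{HNW} and to linear stochastic approximation~\cite{DMN,SSMN}. Baghal~\cite{Bag} proved a bound for products of contractions that is uniform in the number of factors but loses a power of the dimension. We are not aware of an earlier general bound for products in terms of the matrix variance.

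\subsection{Sums and Chaos}

For sums, Rosenthal inequalities with the matrix variance appear in~\cite{JZ,Tro16}, and sharper estimates based on free probability appear in~\cite{BBvH,BvH}. Matrix polynomials of fixed degree can be bounded through the flattenings of their coefficients~\cite{HP,BLNvH}. For a product, the degree is unbounded, and the flattenings include the triangular matrix displayed above.

Two ingredients of our moment calculation come from this literature. Buchholz~\cite{Buc} bounded the terms in a Wick expansion by row and column norms. Brailovskaya and van Handel~\cite{BvH} used cumulants to treat summands that are not Gaussian.

\section{Triangular Matrices and Complex Interpolation}\label{sec:tools}

This section is deterministic. Its purpose is to prove Proposition~\ref{prop:deform}, which we use to handle the ordering of the factors.

\subsection{Notation and Background}

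We write $\M_d$ for the complex $d\times d$ matrices, $|A|=(A^*A)^{1/2}$ for the absolute value, and $\norm{\cdot}_r$ for the norm of the Schatten class $S_r$. The exponent conjugate to $r$ is $r'$. For a random matrix, $\tn{X}_{p,q}=(\E\norm{X}_p^q)^{1/q}$. We use the three-lines and Riesz--Thorin theorems for Schatten classes without comment; see~\cite{PX}.

The unit circle $\T$ carries normalized Lebesgue measure. A bounded analytic function on the disc is identified with its radial limits, and statements about boundary values hold almost everywhere. For $\Gamma\subset\T$, let $h_\Gamma$ be the analytic function on the disc whose real part is the Poisson integral of $\mathbf{1}_\Gamma$ and which satisfies $h_\Gamma(0)=|\Gamma|$.

Let $\cT$ be the algebra of lower-triangular matrices of some finite size. No constant depends on the size. By transposition, all results about $\cT$ hold for upper-triangular matrices as well. We need two classical facts.

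\begin{fact}[Matsaev; see~\cite{GK}]\label{fact:matsaev}
For $1<r<\infty$, the map that erases the entries above the diagonal has norm at most $C(r\vee r')$ on $S_r$. The map that retains only the diagonal is a contraction.
\end{fact}

\begin{fact}[Wiener--Masani~\cite{WM}]\label{fact:WM}
Let $a:\T\to\M_d$ be measurable, with $a$ and $a^{-1}$ bounded. There is a unitary-valued function $u$ for which $ua$ and $(ua)^{-1}$ are bounded analytic functions. The same is true with $au$ in place of $ua$.
\end{fact}

\subsection{Interpolation of Triangular Matrices}

The following factorization is standard; compare~\cite[Lem.~2.3]{Pis}.

\begin{lemma}[Factorization]\label{lem:factor}
Let $1\le r<\infty$. Each $T\in\cT$ with $\norm{T}_r<1$ is a product $T_1T_2$, where $T_j\in\cT$ and $\norm{T_j}_{2r}<1$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, Cholesky factorization gives $T_2\in\cT$ with $T_2^*T_2=|T|+\varepsilon I$ and $\norm{T_2}_{2r}<1$. Put $T_1=TT_2^{-1}$. Since $T^*T\preccurlyeq(T_2^*T_2)^2$, we have $T_1^*T_1\preccurlyeq T_2T_2^*$.
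\end{proof}

Pisier~\cite{Pis} proved that the triangular Schatten classes form a complex interpolation scale. We require a constant that stays bounded as $r\to\infty$, so we give a proof in Appendix~\ref{app:jones}.

\begin{proposition}[Uniform Interpolation]\label{prop:jones}
Let $1\le r<\infty$ and $T\in\cT$. There is an analytic function $T(\cdot):\{\Re w>0\}\to\cT$ with $T(1/r)=T$ and
\[
\norm{T(w)}_{1/\Re w}\le C\norm{T}_r\quad\text{when $0<\Re w\le1$.}
\]
\end{proposition}

\subsection{Deformation of a Causal Kernel}

Let $\cI$ and $\cJ$ be finite sets, and assign an integer time $t(x)$ to each element of their disjoint union. A \emph{kernel} is a block matrix $M=(M_{xy})_{x\in\cI,y\in\cJ}$ with entries in $\M_d$. It is \emph{causal} if $M_{xy}=0$ unless $t(x)>t(y)$. We measure its rows, columns, and corners by
\[
\row(M)=\max_x\norm{(M_{xy})_y},\quad
\col(M)=\max_y\norm{(M_{xy})_x},\quad
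\crn(M)=\max_\tau\norm{(M_{xy})_{t(x)>\tau\ge t(y)}}.
\]
These quantities do not control $\norm{M}$. They do control it after an analytic deformation, provided that we settle for a row or column bound on a small part of the boundary.

\begin{proposition}[Causal Deformation]\label{prop:deform}
Let $M$ be a causal kernel. Let $U=\operatorname{diag}(U_x)_{x\in\cI}$ and $V=\operatorname{diag}(V_y)_{y\in\cJ}$ be block diagonal, with
\[
\row(MV)\le1,\qquad\col(UM)\le1,\qquad\crn(UMV)\le1.
\]
Partition $\T$ into measurable sets $\Grow,\Gcol,\Gop$, and assume that $\theta:=|\Grow|+|\Gcol|\in(0,1)$. There is a bounded analytic function $M(\cdot)$ on the disc, with causal values, such that $M(0)=M$ and
\[
\row(M(\zeta)V)\le C\ \text{ on }\Grow,\quad
\col(UM(\zeta))\le C\ \text{ on }\Gcol,\quad
\norm{UM(\zeta)V}\le C/\theta\ \text{ on }\Gop.
\]
\end{proposition}

\begin{proof}
Set $\Gamma=\Grow\cup\Gcol$. It suffices to obtain all three bounds with the constant $C/\theta$. Indeed, we can then multiply by $\theta^{(h_\Gamma-\theta)/(1-\theta)}$, which equals $1$ at the origin, has modulus $\theta$ on $\Gamma$, and has modulus at most $\e$ on $\Gop$. All the norms in the statement depend continuously and monotonically on $U_x^*U_x$ and $V_yV_y^*$. We may therefore assume that $U$ and $V$ are invertible, with the hypotheses weakened by a factor of two.

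\emph{Step 1: Duality.} For $\zeta\in\T$, let $\norm{\cdot}_\zeta$ be the norm on kernels that appears in the conclusion at $\zeta$. Let $\mathcal{H}_0$ be the space of bounded analytic functions with causal values that vanish at the origin. We must bound the distance from the constant function $M$ to $\mathcal{H}_0$ in the norm $\operatorname{ess\,sup}_\zeta\norm{\cdot}_\zeta$. Since $\mathcal{H}_0$ is weak-$*$ closed, it is enough to prove that
\begin{equation}\label{eq:dual-goal}
\Big|\int_\T\tr(MR)\Big|\le\frac C\theta\int_\T\nu
\end{equation}
for every integrable matrix function $R$ that annihilates $\mathcal{H}_0$. Here $\nu(\zeta)$ is the norm of $R(\zeta)$ in the dual of $\norm{\cdot}_\zeta$.

\emph{Step 2: Weights.} We construct block-diagonal functions $a,b$ on $\T$, bounded and with bounded inverses, such that
\begin{equation}\label{eq:weights}
\begin{aligned}
\norm{aMb}_2&\le C,&\quad\norm{b^{-1}Ra^{-1}}_2&\le\nu&&\text{on }\Gamma;\\
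\crn(aMb)&\le C,&\quad\norm{b^{-1}Ra^{-1}}_1&\le\nu&&\text{on }\Gop.
\end{aligned}
\end{equation}
On $\Gop$, take $a=U$ and $b=V$. On $\Grow$, let $Q_x\in\M_d$ be the absolute value of the $x$th block column of $V^{-1}R$, so that $\nu=\sum_x\tr Q_x$. Take $b=V$ and
\[
a_x=\big(Q_x/\nu+I/(d|\cI|)\big)^{1/2},
\]
with the convention $0/0=0$. Then $\norm{a}_2^2\le2$ and $\norm{aMb}_2\le\norm{a}_2\row(MV)$. Moreover, $\norm{b^{-1}Ra^{-1}}_2^2=\sum_x\tr(Q_x^2a_x^{-2})\le\nu^2$. The construction on $\Gcol$ is symmetric.

The bounds~\eqref{eq:weights} persist if we multiply each $a_x$ on the left, and each $b_y$ on the right, by a unitary. By Fact~\ref{fact:WM}, we may assume that $a^{\pm1}$ and $b^{\pm1}$ are bounded analytic functions. The function $H=aMb$ is then bounded and analytic, and its values are causal.

\emph{Step 3: A Schatten bound at the origin.} Put $r=2/\theta$. We claim that $\norm{H(0)}_r\le Cr$. Order $\cI\sqcup\cJ$ by time, listing $\cI$ first in case of ties. After padding with zeros, a causal kernel $H$ becomes a square lower-triangular matrix. For every upper-triangular $S$,
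\begin{equation}\label{eq:arveson}
|\tr(HS)|\le\crn(H)\norm{S}_1.
\end{equation}
To see this, suppose that $\norm{S}_1<1$, and factor $S=S_1S_2$ by Lemma~\ref{lem:factor}. Row $k$ of $S_2$ is supported on indices $\ge k$, and column $k$ of $S_1$ is supported on indices $\le k$. Hence the $k$th diagonal entry of $S_2HS_1$ involves only a corner of $H$. Sum over $k$, and apply Cauchy--Schwarz.

By duality and Fact~\ref{fact:matsaev}, there is an upper-triangular $S$ with $\tr(H(0)S)=\norm{H(0)}_r$ and $\norm{S}_{r'}\le Cr$. Extend $S$ by Proposition~\ref{prop:jones}, and define $\widetilde S(z)=S(1-h_\Gamma(z)/2)$. Then $\widetilde S(0)=S$. We also have $\norm{\widetilde S}_2\le Cr$ on $\Gamma$ and $\norm{\widetilde S}_1\le Cr$ on $\Gop$. By~\eqref{eq:weights} and~\eqref{eq:arveson},
\[
\norm{H(0)}_r=\int_\T\tr(H\widetilde S)\le Cr.
\]

\emph{Step 4: Conclusion.} Apply Proposition~\ref{prop:jones} to $T=H(0)$, and let $\widetilde T(z)$ be the $\cI\times\cJ$ submatrix of $T(h_\Gamma(z)/2)$. This function has causal values, and $\widetilde T(0)=H(0)$. It satisfies $\norm{\widetilde T}_2\le Cr$ on $\Gamma$ and $\norm{\widetilde T}\le Cr$ on $\Gop$. Since $M-a^{-1}\widetilde Tb^{-1}\in\mathcal{H}_0$,
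\[
\Big|\int_\T\tr(MR)\Big|=\Big|\int_\T\tr(\widetilde T\,b^{-1}Ra^{-1})\Big|\le Cr\int_\T\nu.
\]
This is~\eqref{eq:dual-goal}.
\end{proof}

\subsection{History}

Pisier's theorem is the matrix analog of the interpolation theorem of Jones~\cite{Jon} for Hardy spaces. Ricard and Xu~\cite{RX} discuss its constants. The inequality~\eqref{eq:arveson} is the dual form of Arveson's distance formula~\cite{Arv}. Interpolation among norms indexed by the circle is due to Coifman, Cwikel, Rochberg, Sagher, and Weiss~\cite{CCRSW}. The use of Fact~\ref{fact:WM} to interpolate row and column norms is familiar from operator space theory~\cite{OH}.

\section{The Main Inequality}\label{sec:main}

\subsection{Decomposition by Degree}

Consider a fixed matrix $Z_0$ with $d$ rows and the product
\[
Z_n=Y_n\cdots Y_1Z_0,\qquad Y_i=A_i+X_i,\qquad X_i=\sum_j\Xi_{ij}.
\]
The matrices $A_i\in\M_d$ are fixed, and $(\Xi_{ij})$ is a finite independent family of centered random matrices. Every product of independent integrable factors has this form, with one summand per factor. Extra summands are useful for minibatches and for Gaussian factors.

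For $0\le i\le\tau\le n$, define the \emph{propagator} $\Phi_{\tau,i}=A_\tau\cdots A_{i+1}$, with $\Phi_{i,i}=I$. Set $\Phi_{\tau,i}=0$ when $\tau<i$. Collecting terms by their degree in the fluctuations, we obtain $Z_n=\sum_{N=0}^nF_NZ_0$, where $F_0=\Phi_{n,0}$ and
\begin{equation}\label{eq:FN}
F_N=\sum_{i_1,\dots,i_N}\Phi_{n,i_1}X_{i_1}\Phi_{i_1-1,i_2}X_{i_2}\cdots X_{i_N}\Phi_{i_N-1,0}.
\end{equation}
Only the terms with $i_1>\dots>i_N$ contribute. Note that $F_0Z_0=\E Z_n$ and that $F_1$ is an independent sum.

Our bounds involve the quantity $K=\max_{\tau,i}\norm{\Phi_{\tau,i}}\ge1$ and the \emph{matrix variance}
\begin{equation}\label{eq:v}
v=\max_{0\le\tau\le n}\ \Big\|\sum_{i\le\tau}\Phi_{\tau,i}\,\E[X_iX_i^*]\,\Phi_{\tau,i}^*\Big\|\vee\Big\|\sum_{i>\tau}\Phi_{i-1,\tau}^*\,\E[X_i^*X_i]\,\Phi_{i-1,\tau}\Big\|.
\end{equation}
The two sums are the controllability and observability Gramians of the mean dynamics. If the means are contractions, then $K=1$. If they all equal $I$, then $v$ is the parameter in~\eqref{eq:intro-hyp}.

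\subsection{Moment Bounds}

\begin{theorem}[Matrix Rosenthal for Products]\label{thm:main}
There is an absolute constant $C_\star$ with the following property. For $2\le q\le p<\infty$, define
\[
L=\Big(\E\max_{i,j}\norm{\Xi_{ij}}^q\Big)^{1/q}\quad\text{and}\quad\eta=\sqrt{pKv}+pKL.
\]
Then
\begin{equation}\label{eq:main-degree}
\tn{F_NZ_0}_{p,q}\le K(C_\star\eta)^N\norm{Z_0}_p\quad\text{for every $N\ge0$.}
\end{equation}
In particular, when $C_\star\eta\le1/2$,
\begin{align}
\tn{Z_n-\E Z_n}_{p,q}&\le2C_\star K\eta\,\norm{Z_0}_p;\label{eq:main-conc}\\
\tn{Z_n-\E Z_n-F_1Z_0}_{p,q}&\le2C_\star^2K\eta^2\,\norm{Z_0}_p.\label{eq:main-lin}
\end{align}
\end{theorem}

\begin{remark}[Gaussian Factors]\label{rmk:gauss}
If the $X_i$ are Gaussian, the theorem holds with $L=0$. Write $X_i$ as a sum of $m$ independent copies of $X_i/\sqrt m$, and let $m\to\infty$.
\end{remark}

The last two bounds in the theorem follow by summing~\eqref{eq:main-degree}. The substance of the proof is the bounded case, stated next. Appendix~\ref{app:trunc} derives~\eqref{eq:main-degree} from it by truncation.

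\begin{proposition}[Bounded Summands]\label{prop:bounded}
Assume that $\norm{\Xi_{ij}}\le L$ almost surely. For $p\ge2$ and $N\ge0$,
\[
\tn{F_NZ_0}_{p,p}\le K(C\eta)^N\norm{Z_0}_p,\quad\text{where }\eta=\sqrt{pKv}+pKL.
\]
\end{proposition}

\begin{proof}
We may assume that $N\ge1$ and $v>0$. Riesz--Thorin interpolation, applied to $Z_0\mapsto F_NZ_0$ between consecutive even integers, reduces the claim to even $p$. We may also assume that each summand takes finitely many values. Indeed, conditional expectations onto finite $\sigma$-algebras approximate the summand without increasing $v$ or $L$. Put $W=Z_0Z_0^*$. We must estimate
\[
D=\E\tr(F_NWF_N^*)^{p/2}.
\]
By continuity and scaling, assume that $W$ is positive definite and $\tr W^{p/2}=1$.

\smallskip
\emph{Step 1: The cumulant expansion.}
The trace contains $p$ cyclically arranged factors, alternately $F_N$ and $F_N^*$, which we call \emph{strands}. Consecutive strands are separated by \emph{gaps}. Every second gap holds a copy of $W$, and we call these $p/2$ gaps the \emph{cuts}. By~\eqref{eq:FN}, each strand is a sum of words with $N$ random \emph{letters} and $N+1$ propagators.

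Apply the moment--cumulant formula entrywise to the $Np$ letters. The result is a sum over partitions of the letters into \emph{clusters}. Singleton clusters contribute zero. The cumulant of a cluster vanishes unless all its letters have the same time $i$, and in that case it is additive over the summands $\Xi_{ij}$. The times along a strand are distinct, so we keep only the partitions in which each cluster meets each strand at most once. The \emph{support} of a cluster is the set of strands that it meets.

We evaluate the cumulants with Good's formula~\cite{Good}. Let $\xi^{(1)},\dots,\xi^{(k)}$ be independent copies of a random vector $\xi\in\mathbb{C}^k$, and let $\omega$ be a primitive $k$th root of unity. Then
\[
\kappa(\xi_1,\dots,\xi_k)=\frac1k\E\prod_{u=1}^k\sum_{l=1}^k\omega^l\xi_u^{(l)}.
\]
(The cumulants of $\sum_l\omega^l\xi^{(l)}$ vanish in orders below $k$, and in order $k$ they equal $k$ times those of $\xi$.)

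For $k\ge2$, let $\cI_k$ be the finite set of \emph{labels} $x$ that consist of a pair $(i,j)$ and an outcome of $k$ independent copies of $\Xi_{ij}$. Set $t(x)=i$, let $k\mu(x)$ be the probability of the outcome, and define $B_x^\pm=\sum_l\omega^{\pm l}\Xi_{ij}^{(l)}$. We obtain $D=\sum_\Pi D_\Pi$, where the term for a partition $\Pi$ is formed as follows. Give each cluster of size $k$ a label $x\in\cI_k$. Replace its letters by $B_x^+$ on the strands $F_N$ and by $(B_x^-)^*$ on the strands $F_N^*$. Take the trace, multiply by the weights $\mu(x)$ of all clusters, and sum over the labels.

Observe that $\norm{B_x^\pm}\le kL$ and $\sum_{t(x)=i}\mu(x)B_x^\pm(B_x^\pm)^*=\E X_iX_i^*$. The analogous identity holds in the other order. By~\eqref{eq:v}, for every $\tau$,
\begin{equation}\label{eq:rowcol}
\begin{aligned}
&\text{the block row }\big(\sqrt{\mu(x)/v}\;\Phi_{\tau,t(x)}B_x^\pm\big)_{x\in\cI_k}\text{ is a contraction;}\\
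&\text{the block column }\big(\sqrt{\mu(x)/v}\;B_x^\pm\Phi_{t(x)-1,\tau}\big)_{x\in\cI_k}\text{ is a contraction.}
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2: Interpolation among the cuts.}
A \emph{junction} is a pair of consecutive letters on a strand $s$. Let $S$ and $S'$ be the supports of the clusters of its left and right letters, and let $x$ and $y$ be their labels. Write $U_x$ for the left letter times $\sqrt{\mu(x)/v}$, and write $V_y$ for the right letter times $\sqrt{\mu(y)/v}$. The propagator between the letters defines a kernel $M$.

On a strand $F_N$, we have $M_{xy}=\Phi_{t(x)-1,t(y)}$, which is causal. The bounds~\eqref{eq:rowcol} give $\row(MV)\le1$ and $\col(UM)\le1$. When $t(x)>\tau\ge t(y)$, the propagator factors as $\Phi_{t(x)-1,\tau}\Phi_{\tau,t(y)}$. Each corner of $UMV$ is therefore a column times a row, and $\crn(UMV)\le1$. On a strand $F_N^*$, the same statements follow by taking adjoints and reversing time.

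Given a cut, number the strands $1,\dots,p$ starting from that cut. The first letter of a cluster \emph{opens} it, the last letter \emph{closes} it, and the others are \emph{interior}. The \emph{span} of a support $S$ is $\max S-\min S$. A junction is a \emph{link} for this cut if its left letter closes and its right letter opens.

Divide $\T$ into $p/2$ arcs $\Gamma_g$ of equal measure, one for each cut $g$. If a junction is not a link for any cut, set $M(z)=M$. Otherwise, let $\ell,\ell'\ge1$ be the spans of $S,S'$ for a cut at which it is a link. The left letter fails to close exactly when the cut lies among the $\ell$ gaps preceding $s$. The right letter fails to open exactly when the cut lies among the $\ell'$ gaps following $s$. These two sets of gaps are disjoint, and they are determined by $(s,S,S')$.

Let $\Grow$ and $\Gcol$ be the unions of the arcs $\Gamma_g$ over the cuts in the first and second set, respectively. At least one third of these $\ell+\ell'$ consecutive gaps are cuts, so
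\[
\frac{2(\ell+\ell')}{3p}\le\theta<1.
\]
Let $M(z)$ be the function from Proposition~\ref{prop:deform}. We make one choice for each triple $(s,S,S')$, and we use it in every partition.

Replace every junction kernel by $M(z)$, and replace the copy of $W$ at the cut $g$ by $W_g(z)=W^{(p/2)h_{\Gamma_g}(z)}$. The sum over partitions becomes a bounded analytic function $D(z)$ with $D(0)=D$. By the maximum principle, it suffices to bound $|D(\zeta)|$ for $\zeta\in\Gamma_g$, where the cut $g$ is fixed from now on. At such a point, $\norm{W_g(\zeta)}_1=1$, and the matrices in all the other gaps are unitary.

\smallskip
\emph{Step 3: Chains.}
Number the strands from $g$. Each cluster has at most one link at its opening letter and at most one at its closing letter. The links therefore organize the clusters into maximal \emph{chains}. The \emph{shape} of a chain is its sequence of supports $(S_1,\dots,S_h)$. These sets satisfy $|S_j|\ge2$ and $\max S_j=\min S_{j+1}$. The chain \emph{starts} at $\min S_1$ and \emph{ends} at $\max S_h$.

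A partition with $m$ chains, together with a numbering of its chains, is equivalent to the following data. The first item is a list of $m$ shapes in which each strand belongs to exactly $N$ supports. The second is an \emph{arrangement} of each strand. By this we mean an ordering of the $N$ clusters that meet the strand, such that the resulting links are exactly the ones prescribed by the shapes.

Fix a list. For an arrangement $\rho$ of strand $s$, define a block matrix $O_{s,\rho}$ with entries in $\M_d$. Its rows are indexed by the labelings of the clusters with $\min S<s\le\max S$. Its columns are indexed by the labelings of the clusters with $\min S\le s<\max S$. An entry is zero unless the two labelings agree on their common clusters. In that case, it equals the word on strand $s$, with the kernels evaluated at $\zeta$ and with each opening or closing letter multiplied by $\sqrt{\mu(x)/v}$. Put $O_s=\sum_\rho O_{s,\rho}$. Then
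\begin{equation}\label{eq:chains}
D(\zeta)=\sum_m\frac1{m!}\sum_{\text{lists of $m$ shapes}}v^{\#\text{clusters}}\,\tr\big[W_g(\zeta)\,O_1G_1O_2\cdots G_{p-1}O_p\big],
\end{equation}
where the matrices $G_s$ are unitary.

\smallskip
\emph{Step 4: One arrangement.}
In the word on strand $s$, attach each opening letter to the kernel on its left, and attach each closing letter to the kernel on its right. Here the two propagators at the ends count as kernels. The word splits into segments, each of which is an interior letter or a kernel with its attached letters.

Accordingly, $O_{s,\rho}$ is a product with one factor per segment. The intermediate indices are the labelings of the clusters that have been opened but not closed. Each factor is block diagonal in the labels that it neither opens nor closes. We obtain the following bounds on the norms of the factors.
\begin{itemize}
\item An interior letter of a cluster of size $k$ gives at most $kL$.
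\item A kernel with no attached letter gives at most $K$. It has not been deformed, because a deformed kernel has an attached letter at every cut.
\item A kernel with only an opening letter gives $\row(M(\zeta)V)\le C$.
\item A kernel with only a closing letter gives $\col(UM(\zeta))\le C$.
\item A link gives $\norm{UM(\zeta)V}\le Cp/(\ell+\ell')$.
\end{itemize}
For undeformed kernels, including the two at the ends, the third and fourth bounds come from~\eqref{eq:rowcol}. The number of kernels with no attached letter is one plus the number of interior letters plus the number of links. Hence
\begin{equation}\label{eq:one-arr}
\norm{O_{s,\rho}}\le KC^N\prod_{\text{interior letters on $s$}}(kKL)\prod_{\text{links on $s$}}\frac{Kp}{\ell+\ell'}.
\end{equation}
The right-hand side does not depend on $\rho$.

\smallskip
\emph{Step 5: Orthogonality of arrangements.}
Suppose that $\alpha_s$ chains start at $s$ and that $\beta_s$ chains end at $s$. The deformed kernels are causal, so an entry of $O_{s,\rho}$ vanishes unless the times are strictly monotone along the strand, in a direction fixed by $s$. A row index therefore determines the relative order of all the letters that do not open. An opening letter either starts a chain or stands immediately after the closing letter of its predecessor. Thus, once we choose positions for the $\alpha_s$ starting letters, the arrangement is determined.

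It follows that a given row is nonzero in at most $\binom N{\alpha_s}\alpha_s!\le2^N\alpha_s!$ of the matrices $O_{s,\rho}$. Likewise, a given column is nonzero in at most $2^N\beta_s!$ of them. Let $P_\rho$ and $Q_\rho$ project onto the nonzero block rows and block columns of $O_{s,\rho}$. For unit vectors $f$ and $f'$, Cauchy--Schwarz gives
\begin{equation}\label{eq:orth}
|\langle f,O_sf'\rangle|\le\max_\rho\norm{O_{s,\rho}}\sum_\rho\norm{P_\rho f}\norm{Q_\rho f'}\le2^N\sqrt{\alpha_s!\,\beta_s!}\,\max_\rho\norm{O_{s,\rho}}.
\end{equation}

\smallskip
\emph{Step 6: Summation over shapes.}
Insert~\eqref{eq:one-arr} and~\eqref{eq:orth} into~\eqref{eq:chains}. There are fewer links than clusters, so we may charge the factor $K$ from each link to a cluster. A cluster of size $k$ then contributes at most
\[
Kv\,(kKL)^{k-2}\le\eta^kk^{k-2}p^{1-k}.
\]
For a shape whose sets have sizes $k_j$ and spans $\ell_j$, define its \emph{weight} to be
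\[
\prod_{j=1}^h\frac{k_j^{k_j-2}}{(4\e)^{k_j}p^{k_j-1}}\ \prod_{j=1}^{h-1}\frac p{\ell_j+\ell_{j+1}}.
\]
Let $w(\Lambda)$ be the product of the weights in a list $\Lambda$. The cluster sizes add up to $Np$, so
\begin{equation}\label{eq:almost}
|D(\zeta)|\le K^p(C\eta)^{Np}\sum_m\frac1{m!}\sum_{\Lambda}w(\Lambda)\prod_s\sqrt{\alpha_s!\,\beta_s!}.
\end{equation}
We enlarge the inner sum to include all lists of $m$ shapes.

At most $p^{k-2}/(k-2)!$ sets of size $k$ have a given minimum and maximum. Since $k^{k-2}/(k-2)!\le\e^k$, the total contribution from the sets with given endpoints is at most $p^{-1}\sum_{k\ge2}4^{-k}=1/(12p)$. Hilbert's inequality states that the matrix $(1/(\ell+\ell'))_{\ell,\ell'\ge1}$ has norm at most $\pi$. Therefore
\[
\sum_{1\le\ell_1,\dots,\ell_h\le p}\ \prod_{j=1}^{h-1}\frac1{\ell_j+\ell_{j+1}}\le p\,\pi^{h-1}.
\]
Consequently, the shapes that start at a given strand have total weight at most
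\[
\sum_{h\ge1}(12p)^{-h}p^{h-1}\cdot p\,\pi^{h-1}=\frac1{12-\pi}<\frac12.
\]
Given $(\alpha_s)$, there are $m!/\prod_s\alpha_s!$ ways to assign starting strands to the $m$ chains. It follows that
\[
\sum_m\frac1{m!}\sum_\Lambda w(\Lambda)\prod_s\alpha_s!\le\sum_{\alpha_1,\dots,\alpha_p\ge0}\ \prod_s2^{-\alpha_s}=2^p.
\]
By symmetry, the same bound holds with $\beta_s$ in place of $\alpha_s$. By Cauchy--Schwarz, the double sum in~\eqref{eq:almost} is at most $2^p$. We conclude that $D\le(2K)^p(C\eta)^{Np}$. Since $N\ge1$, the factor $2$ can be absorbed into $C$.
\end{proof}

\subsection{Expectation Bounds}

For the rest of this section, take $Z_0=I$.

\begin{corollary}[Expectation Bounds]\label{cor:exp}
Define $\eta$ as in Theorem~\ref{thm:main}, with $q=2$ and $p=2\log(\e d)$. If $C_\star\eta\le1/2$, then
\[
\E\norm{Z_n-\E Z_n}\le CK\eta\quad\text{and}\quad\big|\E\norm{Z_n-\E Z_n}-\E\norm{F_1}\big|\le CK\eta^2.
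\]
\end{corollary}

\begin{proof}
Apply~\eqref{eq:main-conc} and~\eqref{eq:main-lin}, and note that $\norm{I}_p\le\sqrt\e$.
\end{proof}

Because $F_1$ is an independent sum, the second bound transfers estimates for sums to the product, including those in~\cite{BBvH,BvH}. For instance, assume~\eqref{eq:intro-hyp} and $C_\star\eta\le1/2$. The expectation form of the matrix Bernstein inequality~\cite[Thm.~6.1.1]{Tro15} gives
\[
\E\norm{Z_n-I}\le\sqrt{2v\log(2d)}+\tfrac13L\log(2d)+C\eta^2.
\]

\subsection{Tail Bounds}

\begin{corollary}[Matrix Bernstein for Products]\label{cor:tail}
Assume that $\norm{\Xi_{ij}}\le L$ almost surely. Then
\begin{align*}
\Prob{\norm{Z_n-\E Z_n}\ge tK}&\le\e^2d\cdot\exp\Big(\frac{-ct^2}{K(v+Lt)}\Big)&&\text{when $0<t\le1$;}\\
\Prob{\norm{Z_n-\E Z_n}\ge tK}&\le d\cdot(\e t)^{-c/(K(v+L))}&&\text{when $t\ge1$ and $K(v+L)\le c/2$.}
\end{align*}
\end{corollary}

\begin{proof}
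Put $u=t\wedge1$ and $p=q=cu^2/(K(v+Lu))$. If $p<2$, the first bound is trivial and the second is not asserted. Otherwise, observe that $\eta\le(\sqrt c+c)u$. For small $c$, we have $2C_\star\eta\le u/\e$. By~\eqref{eq:main-conc} and Markov's inequality, the probability is at most $d\,(u/(\e t))^p$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Iterative Algorithms}

Stochastic gradient descent for least squares and the relaxed Kaczmarz method both multiply the error by a random positive contraction at each step. For these products, the sums in~\eqref{eq:v} telescope.

\begin{corollary}[Positive Contractions]\label{cor:contract}
Let $H_1,\dots,H_n\in\M_d$ be independent, with $0\preccurlyeq H_i\preccurlyeq\gamma I$ almost surely for some $\gamma\in(0,1]$. The product $Z_n=(I-H_n)\cdots(I-H_1)$ satisfies
\[
\Prob{\norm{Z_n-\E Z_n}\ge t}\le\e^2d\cdot\e^{-ct^2/\gamma}\quad\text{for all $t>0$.}
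\]
In particular, $\E\norm{Z_n-\E Z_n}\le C\sqrt{\gamma\log(\e d)}$.
\end{corollary}

\begin{proof}
Here $0\preccurlyeq A_i\preccurlyeq I$, so $K=1$. We also have $\norm{X_i}\le\gamma$ and
\[
\E X_i^2\preccurlyeq\E H_i^2\preccurlyeq\gamma(I-A_i)\preccurlyeq\gamma(I-A_i^2).
\]
Moreover, $\sum_{i\le\tau}\Phi_{\tau,i}(I-A_i^2)\Phi_{\tau,i}^*=I-\Phi_{\tau,0}\Phi_{\tau,0}^*$. The other sum in~\eqref{eq:v} telescopes in the same way, so $v\le\gamma$. Corollary~\ref{cor:tail} covers $t\le1$. Since $\norm{Z_n-\E Z_n}\le2$, the remaining values of $t$ are covered after decreasing $c$. Integrate the tail to bound the expectation.
\end{proof}

Baghal's bound~\cite{Bag} for this model assumes a common mean, and its variance parameter contains an explicit factor of $d$. The bounds for contractions in~\cite[Thm.~7.1]{HNTW} involve a sum of squared fluctuation norms over all $n$ factors.

\subsection{Comparison with Prior Work}

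Theorem~\ref{thm:main} may be applied after rescaling the factors. This device removes the condition on $\eta$ at the price of exponential growth, and it recovers~\eqref{eq:HNTW} up to the constant in the exponent.

\begin{corollary}[The Bound of~\cite{HNTW}]\label{cor:recover}
Under~\eqref{eq:HNTW-hyp}, the inequality~\eqref{eq:HNTW} holds with $Cp$ in place of $p-1$.
\end{corollary}

\begin{proof}
Assume that $m_i=1$ and $\sigma>0$. Let $B_i=\sqrt{\pi/2}\,(X_i-X_i')$, where $(X_i')$ is an independent copy of $(X_i)$. The product is affine in each $X_i$. By Jensen's inequality, we may replace $X_i$ by $g_iB_i$, where the $g_i$ are independent standard normal variables.

Condition on $(B_i)$. Put $\lambda=4C_\star^2p\vee\sigma^{-2}$, and divide the $i$th factor by $r_i=(1+\lambda\norm{B_i}^2)^{1/2}$. The rescaled product has $K=1$. It also has $v\le1/\lambda$, because
\[
\sum_{i\le\tau}\frac{\norm{B_i}^2}{r_i^2\cdots r_\tau^2}=\frac1\lambda\sum_{i\le\tau}\frac{r_i^2-1}{r_i^2\cdots r_\tau^2}\le\frac1\lambda,
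\]
and likewise for the other sum. Apply~\eqref{eq:main-conc} with Remark~\ref{rmk:gauss}, and then take the $L_q$ norm over $(B_i)$. Since $(\E r_i^q)^{2/q}\le1+2\pi\lambda\sigma_i^2$, we obtain
\[
\tn{Z_n-\E Z_n}_{p,q}\le2C_\star\sqrt{p/\lambda}\;\e^{\pi\lambda\sigma^2}\norm{Z_0}_p.
\]
For either value of $\lambda$, the coefficient is at most $(\e^{Cp\sigma^2}-1)^{1/2}$.
\end{proof}

The gain in the other direction can be large. Take $n=d$ and $Y_i=I+\varepsilon g_i\mathbf{e}_i\mathbf{e}_i^*$. Then $v=\varepsilon^2$, while $\sigma^2\ge d\varepsilon^2$.

\subsection{Growth Relative to the Expected Product}

If the means are invertible and $Z_0=I$, then
\[
Z_n=(\E Z_n)(I+\widetilde X_n)\cdots(I+\widetilde X_1),\quad\text{where }\widetilde X_i=\Phi_{i,0}^{-1}X_i\Phi_{i-1,0}.
\]
Let $\widetilde\eta$ be the parameter in Corollary~\ref{cor:exp} for the factors $I+\widetilde X_i$. When $C_\star\widetilde\eta\le1/2$,
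\[
\norm{\E Z_n}\le\E\norm{Z_n}\le(1+C\widetilde\eta)\norm{\E Z_n}.
\]
Thus the norm of the product of the means replaces the product of their norms.

For bounded perturbations $Y_i=I+G_i/n$, the last section of~\cite{HNTW} considers $n^{-1}\norm{\sum_i\E G_i}$ as a possible leading term in an upper bound for $\log\E\norm{Z_n}$. That form needs further hypotheses. In dimension two, let $G_i$ equal the matrix units $E_{12},E_{21},-E_{12},-E_{21}$ on successive quarters of the time interval. The sum vanishes. Yet the product has trace $2+4^{-4}$ whenever $4$ divides $n$, so its norm stays bounded away from one.

\section{Optimality and Prospects}\label{sec:sharp}

\subsection{A Random Shift}

Let $n=d-1$, and take $Y_i=I+\sqrt v\,g_i\mathbf{e}_{i+1}\mathbf{e}_i^*$ with independent standard normal variables $g_i$. This product has matrix variance $v$ and $K=1$, and Remark~\ref{rmk:gauss} applies. The $(N+1,1)$ entries of $F_N$ and of $Y_n\cdots Y_1$ both equal $v^{N/2}g_1\cdots g_N$. There are three consequences.

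First, $\tn{F_N\mathbf{e}_1}_{p,p}\ge(c\sqrt{pv})^N$ for $N<d$. So the variance term in~\eqref{eq:main-degree} is optimal in every degree, up to the value of $C_\star$.

Second, $\tn{Y_n\cdots Y_1\mathbf{e}_1}_{p,p}\ge(c\sqrt{pv})^{d-1}$. Once $pv$ exceeds an absolute constant, the $p$th moment can grow exponentially with the dimension. The threshold in Theorem~\ref{thm:main} is therefore necessary. In particular, one cannot simply substitute $Cv$ for $\sigma^2$ in~\eqref{eq:HNTW}.

Third, $\Prob{\sqrt v\,|g_1|\ge\e}\ge\e^{-C/v}$ when $v\le1$. Hence
\[
\Prob{\norm{Y_n\cdots Y_1-I}\ge t}\ge t^{-C/v}\quad\text{for $t=\e^N$ and $1\le N<d$.}
\]
The same lower bound holds for bounded factors with $L$ as small as we like. Indeed, replace each $g_i$ by a normalized sum of many random signs. Since $(\mathbf{e}_{i+1}\mathbf{e}_i^*)^2=0$, each factor splits into a product with one sign per factor. Thus the exponent in the second bound of Theorem~\ref{thm:intro} has the correct order in $v$.

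\subsection{Prospects}

We have not tried to compute $C_\star$, and our argument makes it large. When $v$ is comparable with $\sigma^2$, the explicit constants in~\cite{HNTW} are better. We also do not claim that the dependence on $K$ is optimal. Finally, uniform smoothness applies to adapted sequences, whereas our expansion relies on independence. We do not know whether Theorem~\ref{thm:intro} has an analog for martingale differences with bounded predictable variation.

\appendix
\section{Supplementary Proofs}

\subsection{Proof of Proposition~\ref{prop:jones}}\label{app:jones}

We decompose $T$ by a recursion in the spirit of the Schur algorithm. Each step uses a matrix version of the analytic cutoffs from the theory of Hardy spaces; see~\cite{Kis}. The initial reduction is Pisier's squaring argument~\cite{Pis}.

\emph{Reduction to large $r$.} Let $r_0\ge4$ be a power of two, to be chosen below. Suppose that, for $r\ge r_0$ and $\norm{T}_r\le1$, we can construct an analytic $T(\cdot):\{\Re w>0\}\to\cT$ with $T(1/r)=T$ and
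\begin{equation}\label{eq:jones-goal}
\norm{T(w)}\le C\ \text{ when }\Re w>0,\qquad\norm{T(w)}_2\le C\ \text{ when }\Re w=1/2.
\end{equation}
The three-lines theorem then gives $\norm{T(w)}_{1/\Re w}\le C$ for $0<\Re w\le1/2$. For general $r\ge1$ and $\norm{T}_r<1$, iterate Lemma~\ref{lem:factor} to write $T=T^{(1)}\cdots T^{(r_0)}$ with $\norm{T^{(j)}}_{r_0r}<1$. By H\"older's inequality, the function $\prod_jT^{(j)}(w/r_0)$ has the required properties. It remains to establish~\eqref{eq:jones-goal}.

\emph{One step.} Put $s=4/3$ and $f(Y)=\norm{(|Y|-I/16)_+}_s$. This is the $S_s$ distance from $Y$ to the spectral-norm ball of radius $1/16$, so $f$ is $1$-Lipschitz on $S_s$.

Let $Y\in\cT$ with $\norm{Y}\le1/4$. Choose $\Psi\in\cT$, with real diagonal, such that $\Psi+\Psi^*=(256|Y|^2-I)_+$. Fact~\ref{fact:matsaev} gives $\norm{\Psi}_s\le Cf(Y)$. Furthermore,
\[
(I+\Psi)^*(I+\Psi)\succcurlyeq I+\Psi+\Psi^*\succcurlyeq256|Y|^2.
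\]
The triangular matrices $B=Y(I+\Psi)^{-1}$ and $A=Y-B=B\Psi$ therefore satisfy
\[
\norm{B}\le1/16,\qquad\norm{A}\le1/2,\qquad\norm{A}_s\le Cf(Y).
\]
Choose $P,Q\in\cT$, with positive diagonals, such that $PP^*=I-|A^*|$ and $Q^*Q=I-|A|$. Define $Y^+=2P^{-1}BQ^{-1}$. Then $\norm{Y^+}\le1/4$, and
\begin{equation}\label{eq:schur-step}
Y=A+\tfrac12PY^+Q.
\end{equation}

We record two properties of this step. Let $A=J|A|$ be a polar decomposition. For a scalar $|\lambda|\le1$ and a contraction $G$, the matrix
\begin{equation}\label{eq:contraction}
\lambda A+PGQ=\begin{bmatrix}|A^*|^{1/2}&P\end{bmatrix}\begin{bmatrix}\lambda J&0\\0&G\end{bmatrix}\begin{bmatrix}|A|^{1/2}\\Q\end{bmatrix}
\end{equation}
is a contraction.

Next, $Q^{-1}-Q^*=|A|Q^{-1}$. The matrix $Q^{-1}-I$ has the same strictly lower part as $Q^{-1}-Q^*$, and its diagonal entries satisfy $0\le Q_{ii}^{-1}-1\le Q_{ii}^{-1}-Q_{ii}$. By Fact~\ref{fact:matsaev}, $\norm{Q^{-1}-I}_s\le C\norm{A}_s$. The identity $P^{-1}-P^*=P^{-1}|A^*|$ gives the same bound for $P$. Hence
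\begin{equation}\label{eq:drift}
\norm{Y^+-2Y}_s\le C\norm{A}_s.
\end{equation}

\emph{The analytic function.} Set $Y_0=T/16$ and $Y_{k+1}=Y_k^+$. Let $A_k,P_k,Q_k$ be the matrices produced at step $k$, and define
\[
D_k=P_0\cdots P_{k-1}A_kQ_{k-1}\cdots Q_0\quad\text{and}\quad T(w)=16\sum_{k\ge0}2^{-krw}D_k.
\]
By~\eqref{eq:schur-step}, $T(1/r)=T$. Applying~\eqref{eq:contraction} repeatedly to the partial sums, we find that $\norm{T(w)}\le16$ when $\Re w>0$.

\emph{The $S_2$ bound.} Put $f_k=f(2^kY_0)$ and $\delta_k=\norm{Y_k-2^kY_0}_s$. The Lipschitz property gives $\norm{A_k}_s\le C(f_k+\delta_k)$, while~\eqref{eq:drift} gives $\delta_{k+1}\le2\delta_k+C\norm{A_k}_s$. Since $\delta_0=0$, there is an absolute constant $C_0$ for which
\[
\norm{A_k}_s\le\sum_{j\le k}C_0^{k-j+1}f_j.
\]
Let $\sigma_i$ be the singular values of $T$. Since $r-s\ge1$,
\[
\sum_j2^{-jr}f_j^s\le\sum_i\sigma_i^r\sum_{j:\,2^j\sigma_i>1}(2^j\sigma_i)^{s-r}\le2.
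\]
Choose $r_0$ so that $C_02^{-r_0/s}\le1/2$. By Young's convolution inequality, the numbers $b_k=2^{-kr}\norm{A_k}_s^s$ satisfy $\sum_kb_k\le C$.

The matrices $P_k,Q_k,A_k$ are contractions, so $\norm{D_k}_{4/3}\le(2^{kr}b_k)^{3/4}$ and $\norm{D_k}_4\le(2^{kr}b_k)^{1/4}$. When $\Re w=1/2$, we conclude that
\[
\norm{T(w)}_2^2\le C\sum_{k\le l}2^{-(k+l)r/2}\norm{D_k}_{4/3}\norm{D_l}_4
\le C\sum_{k\le l}2^{-(l-k)r/4}\,b_k^{3/4}b_l^{1/4}\le C.
\]
This proves~\eqref{eq:jones-goal}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:trunc}

We deduce~\eqref{eq:main-degree} from Proposition~\ref{prop:bounded}. The matrix $F_N$ is affine in each summand. By Jensen's inequality, we may subtract an independent copy from every summand, which at most doubles $v$ and $L$. So assume that the summands are symmetric and that $L>0$.

Call a summand \emph{large} if its norm exceeds $2L$. By Markov's inequality, no summand is large with probability at least $3/4$. Let $\delta_{ij}=\norm{\Xi_{ij}}$ if $\Xi_{ij}$ is large, and let $\delta_{ij}=0$ otherwise. Write $e_k$ for the $k$th elementary symmetric polynomial in the $\delta_{ij}$.

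Condition on the set of large summands and on their values. The remaining summands are independent, symmetric, and bounded by $2L$. Their second moments have grown by at most a factor of $4/3$ in the semidefinite order.

In~\eqref{eq:FN}, split each $X_i$ into its small and large parts. Fix the positions and the times of $k$ large letters. The other letters sum to $k+1$ conditionally independent matrices of the form~\eqref{eq:FN}, on disjoint time intervals and with total degree $N-k$. Passing to a subinterval does not increase $K$ or $v$. Apply Proposition~\ref{prop:bounded} to these matrices one at a time, conditioning on the factors to the right. The conditional $L_p(S_p)$ norm of $F_NZ_0$ is then at most
\begin{equation}\label{eq:cond}
K\norm{Z_0}_p\sum_{k=0}^N\binom Nk(C\eta)^{N-k}K^ke_k.
\end{equation}
The conditional $L_q(S_p)$ norm is no larger.

It remains to estimate $e_k$. By considering the events on which exactly one summand is large, we see that $\frac34\sum_{ij}\E\delta_{ij}^q\le L^q$. Put $\lambda=1/(2qL)$. If $\delta_{ij}\ne0$, then $1+\lambda\delta_{ij}\le(1+1/q)\,\delta_{ij}/(2L)$. Therefore
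\[
\E(\lambda^ke_k)^q\le\prod_{ij}\E(1+\lambda\delta_{ij})^q\le\exp\Big(\e\sum_{ij}\frac{\E\delta_{ij}^q}{(2L)^q}\Big)\le\e.
\]
Hence $(\E e_k^q)^{1/q}\le(4pL)^k$ for every $k\ge0$. Take the $L_q$ norm of~\eqref{eq:cond} to obtain
\[
\tn{F_NZ_0}_{p,q}\le K(C\eta+4pKL)^N\norm{Z_0}_p,
\]
which implies~\eqref{eq:main-degree}.\qed

\begin{thebibliography}{99}

\bibitem{AW} R.~Ahlswede and A.~Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory} 48, 2002.

\bibitem{Arv} W.~Arveson. Interpolation problems in nest algebras. \emph{J. Funct. Anal.} 20, 1975.

\bibitem{Bag} S.~Baghal. A matrix concentration inequality for products. arXiv:2008.05104.

\bibitem{BBvH} A.~S. Bandeira, M.~T. Boedihardjo, and R.~van Handel. Matrix concentration inequalities and free probability. arXiv:2108.06312.

\bibitem{BLNvH} A.~S. Bandeira, K.~Lucca, P.~Nizi\'c-Nikolac, and R.~van Handel. Matrix chaos inequalities and chaos of combinatorial type. arXiv:2412.18468.

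\bibitem{BvH} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34, 2024.

\bibitem{Buc} A.~Buchholz. Operator Khintchine inequality in non-commutative probability. \emph{Math. Ann.} 319, 2001.

\bibitem{CCRSW} R.~Coifman, M.~Cwikel, R.~Rochberg, Y.~Sagher, and G.~Weiss. A theory of complex interpolation for families of Banach spaces. \emph{Adv. Math.} 43, 1982.

\bibitem{DMN} A.~Durmus, E.~Moulines, A.~Naumov, S.~Samsonov, K.~Scaman, and H.-T. Wai. Tight high probability bounds for linear stochastic approximation with fixed stepsize. arXiv:2106.01257.

\bibitem{GK} I.~C. Gohberg and M.~G. Kre\u{\i}n. \emph{Theory and Applications of Volterra Operators in Hilbert Space}. Amer. Math. Soc., 1970.

\bibitem{Good} I.~J. Good. A new formula for cumulants. \emph{Math. Proc. Cambridge Philos. Soc.} 78, 1975.

\bibitem{HP} U.~Haagerup and G.~Pisier. Bounded linear operators between $C^*$-algebras. \emph{Duke Math. J.} 71, 1993.

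\bibitem{HW} A.~Henriksen and R.~Ward. Concentration inequalities for random matrix products. arXiv:1907.05833.

\bibitem{HNTW} D.~Huang, J.~Niles-Weed, J.~A. Tropp, and R.~Ward. Matrix concentration for products. arXiv:2003.05437.

\bibitem{HNW} D.~Huang, J.~Niles-Weed, and R.~Ward. Streaming $k$-PCA: Efficient guarantees for Oja's algorithm, beyond rank-one updates. arXiv:2102.03646.

\bibitem{Jon} P.~W. Jones. $L^\infty$ estimates for the $\bar\partial$ problem in a half-plane. \emph{Acta Math.} 150, 1983.

\bibitem{JZ} M.~Junge and Q.~Zeng. Noncommutative Bennett and Rosenthal inequalities. arXiv:1111.1027.

\bibitem{KMS} T.~Kathuria, S.~Mukherjee, and N.~Srivastava. On concentration inequalities for random matrix products. arXiv:2003.06319.

\bibitem{Kis} S.~V. Kislyakov. Interpolation of $H^p$-spaces: some recent developments. \emph{Israel Math. Conf. Proc.} 13, 1999.

\bibitem{Oli} R.~I. Oliveira. Concentration of the adjacency matrix and of the Laplacian in random graphs with independent edges. arXiv:0911.0600.

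\bibitem{Pis} G.~Pisier. Interpolation between $H^p$ spaces and non-commutative generalizations, I. \emph{Pacific J. Math.} 155, 1992.

\bibitem{OH} G.~Pisier. The operator Hilbert space $OH$, complex interpolation and tensor norms. \emph{Mem. Amer. Math. Soc.} 122, 1996.

\bibitem{PX} G.~Pisier and Q.~Xu. Non-commutative $L^p$-spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~2. North-Holland, 2003.

\bibitem{RX} \'E.~Ricard and Q.~Xu. Complex interpolation of weighted noncommutative $L_p$-spaces. arXiv:0906.5305.

\bibitem{SSMN} S.~Samsonov, M.~Sheshukova, E.~Moulines, and A.~Naumov. Statistical inference for linear stochastic approximation with Markovian noise. arXiv:2505.19102.

\bibitem{Tro12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\bibitem{Tro15} J.~A. Tropp. An introduction to matrix concentration inequalities. arXiv:1501.01571.

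\bibitem{Tro16} J.~A. Tropp. The expected norm of a sum of independent random matrices: An elementary approach. arXiv:1506.04711.

\bibitem{WM} N.~Wiener and P.~Masani. The prediction theory of multivariate stochastic processes, I. \emph{Acta Math.} 98, 1957.

\end{thebibliography}

\end{document}
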